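\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\lo}{\mathrm{lo}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Global Schr\"odinger maps: a short proof]
{Global Schr\"odinger maps in dimensions $d\geq 2$: a short proof for small critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subject of this paper is the Cauchy problem
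\[
\partial_t\phi=\phi\times\Delta\phi,\qquad \phi(0)=\phi_0,
\]
for maps $\phi:\R^d\times\R\to\Sp$, $d\geq2$. Bejenaru, Ionescu, Kenig and Tataru proved that smooth data which are small in $\dot H^{d/2}$ give global smooth solutions, and that the flow extends continuously to such data in $\dot H^{d/2}\cap\dot H^{d/2-1}_Q$. We give a short proof of both statements. It uses no heat flow, no differentiated or linearized equation, and no lateral or $U^p$--$V^p$ spaces, and it is the same in all dimensions. The critical bound, higher regularity and continuous dependence all come from one estimate for the difference of two solutions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Schr\"odinger map is a solution $\phi:\R^d\times\R\to\Sp\subset\R^3$ of
\begin{equation}\label{SM}
\begin{cases}
\partial_t\phi=\phi\times\Delta\phi,\\
\phi(0)=\phi_0.
\end{cases}
\end{equation}
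This is the continuum Heisenberg model of a ferromagnet. The scaling $\phi(x,t)\mapsto\phi(\la x,\la^2t)$ preserves both the equation and the $\dot H^{d/2}$ norm of the data. Our purpose is to give a short proof of the global theory of Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} for data which are small in this norm, in all dimensions $d\geq2$.

Fix $Q\in\Sp$. Let $H^\sigma_Q$ be the set of maps $f:\R^d\to\Sp$ with $f-Q\in H^\sigma$, and write $\|f\|_{H^\sigma_Q}=\|f-Q\|_{H^\sigma}$ and $H^\infty_Q=\bigcap_\sigma H^\sigma_Q$. The set $\dot H^{d/2-1}_Q$ is defined in the same way, with $\dot H^{d/2-1}$ realized as a subspace of $L^d$. The first theorem is about smooth solutions.

\begin{theorem}[Global regularity]\label{T1}
Let $d\geq2$ and $Q\in\Sp$. One can choose $\eps_0(d)>0$ so that every $\phi_0\in H^\infty_Q$ with $\|\phi_0-Q\|_{\dot H^{d/2}}\leq\eps_0(d)$ gives rise to exactly one solution $\phi=S_Q(\phi_0)\in C(\R:H^\infty_Q)$ of \eqref{SM}. It satisfies
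\begin{equation}\label{crit}
\sup_{t\in\R}\|\phi(t)-Q\|_{\dot H^{d/2}}\leq C\|\phi_0-Q\|_{\dot H^{d/2}}
\end{equation}
and, for all $T\geq0$ and all integers $\sigma\geq0$,
\begin{equation}\label{all}
\sup_{|t|\leq T}\|\phi(t)\|_{H^\sigma_Q}\leq C(\sigma,T,\|\phi_0\|_{H^\sigma_Q}).
\end{equation}
\end{theorem}

The second theorem includes rough data. For $\sigma\geq d/2$ let
\[
\BB^\sigma_\eps=\{f\in\dot H^{d/2-1}_Q:\ f-Q\in\dot H^\sigma,\ \|f-Q\|_{\dot H^{d/2}}\leq\eps\},
\]
with the metric of $\dot H^{d/2-1}\cap\dot H^\sigma$.

\begin{theorem}[Uniform bounds and well-posedness]\label{T2}
Let $d\geq2$, $Q\in\Sp$ and $\sigma_1\geq d/2$. One can choose $\eps_0(d,\sigma_1)\in(0,\eps_0(d)]$ so that the solutions $\phi,\phi'$ with data $\phi_0,\phi_0'\in H^\infty_Q\cap\BB^{d/2}_{\eps_0(d,\sigma_1)}$ satisfy
\begin{align}
\sup_{t\in\R}\|\phi(t)\|_{H^\sigma_Q}&\leq C_\sigma\|\phi_0\|_{H^\sigma_Q},\qquad 0\leq\sigma\leq\sigma_1,\label{unif}\\
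\sup_{t\in\R}\|\phi(t)-\phi'(t)\|_{\dot H^{d/2-1}}&\leq C\|\phi_0-\phi_0'\|_{\dot H^{d/2-1}}.\label{lip}
\end{align}
For each $\sigma\in[d/2,\sigma_1]$ the map $S_Q$ extends to a continuous map
\[
S_Q:\BB^\sigma_{\eps_0(d,\sigma_1)}\to C(\R:\dot H^\sigma\cap\dot H^{d/2-1}_Q),
\]
where the target has the topology of uniform convergence on all of $\R$.
\end{theorem}

Both theorems are due to \cite{BIKT}, and only the proof is new. Apart from elementary Littlewood--Paley theory we quote two results: the non-endpoint Strichartz estimates, and the classical local existence theorem for smooth data of any size.

Smooth local solutions were constructed in \cite{SSB,DW,McG}, and moving frames entered the subject in \cite{CSU}. Global results for small critical data were first obtained in Besov spaces for $d\geq3$ \cite{IK,Be}, and then in Sobolev spaces for $d\geq4$ \cite{BIK}. The proof in \cite{BIKT} overcomes two further obstacles. High--high interactions in the connection are handled by Tao's caloric gauge \cite{Tao2}. This requires solving the harmonic map heat flow and propagating space-time norms along it. The failure of the $L^{2,\infty}_{\e}$ maximal estimate for $d=2$ is handled by sums of Galilean transforms of lateral spaces.

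Later work brought in bilinear estimates proved in physical space, following Planchon and Vega \cite{PV}; see Smith \cite{Sm} and Dodson \cite{Do}. The closest earlier argument that we know is that of Zhang and Zhou \cite{ZZ}. They treat the Ishimori system, and point out that their method also covers \eqref{SM} for $d\geq2$. They replace the lateral spaces by a div-curl lemma and $U^p$--$V^p$ estimates. They retain the caloric gauge, whose construction is quoted from \cite{BIKT}, a separate bootstrap along the heat flow, and the linearized equation. Chung and Han \cite{CH} work with tangent fields in $\R^3$ when $d=2$, again with the heat flow and lateral spaces. Bejenaru \cite{Be26} has a new approach for data in the critical Besov space.

Our proof rests on three observations.

First, the equation is exactly cubic in any \emph{constant} frame (Lemma \ref{frozen}). To study $P_\la\phi$ at a point $(x,t)$ we freeze the frame at that point. The frame is then only needed at frequencies $\lesssim\la$, and only its first derivatives occur. Parallel transport along the normalized mollifications $P_{\leq r}\phi/|P_{\leq r}\phi|$ provides such a frame, and a single pointwise bound \eqref{Abound} on its connection is enough. This takes the place of the whole heat flow analysis.

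Second, the maximal function space can be \emph{defined} as the space of multipliers for which the bilinear $L^2$ estimate holds, and the local smoothing space can be defined by duality from it. These norms depend only on the modulus of a function, so pointwise inequalities may be used freely. The linear estimate follows from the Strichartz estimates and the local conservation of mass.

Third, it suffices to estimate the difference of two solutions (Proposition \ref{main}). Comparing a solution with its own translates gives the a priori bounds at every regularity.

Several ingredients are borrowed. Building a gauge from Littlewood--Paley pieces is Tao's idea for wave maps \cite{Tao1}; continuous versions appear in \cite{Tat,ST}. Transporting a frame from a constant map is as in \cite{Tao2}, and projecting mollified maps to the target goes back to \cite{SU,BN}. The bilinear estimate for free waves is Bourgain's \cite{Bo}. Its version with source terms, Lemma \ref{bil}, is a variant of estimates in \cite{PV,IT,ZZ}, and its proof is an instance of the div-curl argument of \cite{WZ}. The use of the quantity \eqref{bracket} follows Ifrim and Tataru \cite{IT} and \cite{ZZ}. The way we multiply maximal and smoothing norms is that of \cite{IK}. The passage from \eqref{lip} to continuity follows \cite{Tat,BIKT}, and Section \ref{S:approx} uses Meyer's telescoping argument \cite{Me}.

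\section{The frozen equation and the gauge}\label{S:gauge}

Fix a smooth radial $\chi$ with $\chi(\xi)=1$ for $|\xi|\leq1$ and $\chi(\xi)=0$ for $|\xi|\geq2$. For every $r>0$ let $P_{\leq r}$ be the multiplier with symbol $\chi(\xi/r)$. The letters $\la,\mu,\nu,\Lambda$ denote numbers in $2^\Z$, and
\[
f_\la=P_\la f=(P_{\leq\la}-P_{\leq\la/2})f .
\]
Thus $f_\la$ has frequencies $\la/2\leq|\xi|\leq2\la$, and $P_\la$ annihilates constants. We write
\[
L=i\partial_t+\Delta,\qquad \tau_hf(x,t)=f(x+h,t).
\]
The index $l$ is summed over $1,\dots,d$ when repeated, and $\partial_\alpha$ is one of $\partial_1,\dots,\partial_d,\partial_t$. The dot product on $\mathbb C^3$ is bilinear. Implicit constants depend only on $d$ unless we say otherwise.

A \emph{smooth solution} on a compact interval $I$ is a solution in $C(I:H^\infty_Q)$. By the equation, all its time derivatives lie in $C(I:H^\infty)$.

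\begin{lemma}\label{frozen}
Let $(v,w,n)$ be a constant, positively oriented, orthonormal basis of $\R^3$, and let $\e=v+iw$. If $\phi$ is a smooth solution and $a=\phi-n$, then
\begin{equation}\label{cubic}
n\cdot\phi=1-\tfrac12|a|^2,\qquad \e\cdot L\phi=\e\cdot\partial_lC_l(a),
\end{equation}
where $C_l(a)=\frac12|a|^2\partial_la-(a\cdot\partial_la)a$.
\end{lemma}

\begin{proof}
The first identity holds because $|\phi|=|n|=1$. For any vectors $U,V$,
\[
\e\cdot(U\times V)=i\big[(n\cdot U)(\e\cdot V)-(n\cdot V)(\e\cdot U)\big].
\]
Since $n\cdot\partial_l\phi=-a\cdot\partial_la$ and $\e\cdot\phi=\e\cdot a$, this gives
\[
\e\cdot(\phi\times\partial_l\phi)=i\,\e\cdot(\partial_l\phi-C_l(a)).
\]
Now use $\partial_t\phi=\partial_l(\phi\times\partial_l\phi)$.
\end{proof}

The frame will be attached to the mollified maps $\Phi_r=P_{\leq r}\phi$, which stay close to the sphere.

\begin{lemma}\label{moll}
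If $\phi\in\BB^{d/2}_\eps$ and $r>0$, then
\[
\big\||\Phi_r|-1\big\|_{L^\infty}+r^{-1}\|\nabla\Phi_r\|_{L^\infty}+r\|\partial_r\Phi_r\|_{L^\infty}\lesssim\eps .
\]
\end{lemma}

\begin{proof}
The last two bounds follow from Bernstein's inequality. Since $\|\phi-\Phi_r\|_{L^2}\lesssim\eps r^{-d/2}$, every ball of radius $1/r$ contains a point where $|\phi|=1$ and $|\phi-\Phi_r|\lesssim\eps$. The gradient bound extends $||\Phi_r|-1|\lesssim\eps$ from that point to the ball.
\end{proof}

Let $\phi$ be a smooth solution with $\sup_t\|\phi(t)-Q\|_{\dot H^{d/2}}$ so small that $|\Phi_r|\geq1/2$. For $0<r\leq1$ set $n=\Phi_r/|\Phi_r|$. All derivatives of $\phi-Q$ lie in $L^\infty_tL^2_x$, so $|\partial_{x,t}^\gamma\partial_r\Phi_r|\leq C_{\gamma,\phi}\,r^{d/2-1}$. Hence $n\to Q$ as $r\to0$, and the linear ordinary differential equation
\[
\partial_rU=(n\times\partial_rn)\times U,\qquad 0<r\leq1,
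\]
has coefficients which are bounded together with all their $(x,t)$ derivatives. Its solution operator from $r=0$ is a rotation which is smooth in $(x,t)$, and $U=n$ is a solution.

Choose constant vectors $v_0,w_0$ such that $(v_0,w_0,Q)$ is a positively oriented orthonormal basis, and let $v,w$ be the solutions with these values at $r=0$. Then $(v,w,n)$ is such a basis for all $(x,t,r)$, and $\partial_rv,\partial_rw$ are parallel to $n$. With $\e=v+iw$ and $A_\alpha=w\cdot\partial_\alpha v$ we have
\begin{equation}\label{de}
\partial_\alpha\e=-iA_\alpha\e-(\e\cdot\partial_\alpha n)n .
\end{equation}
Moreover $A_\alpha=0$ at $r=0$, and $w\cdot\partial_rv=0$ gives
\[
\partial_rA_\alpha=\partial_rw\cdot\partial_\alpha v-\partial_\alpha w\cdot\partial_rv
=(w\cdot\partial_rn)(v\cdot\partial_\alpha n)-(v\cdot\partial_rn)(w\cdot\partial_\alpha n).
\]
From now on $n,\e,A_\alpha$ denote the values at $r=1$. We have shown that
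\begin{equation}\label{Abound}
|\partial_\alpha n|\lesssim|\partial_\alpha\Phi_1|,\qquad
|A_\alpha|\lesssim\int_0^1|\partial_r\Phi_r|\,|\partial_\alpha\Phi_r|\,dr .
\end{equation}
To avoid second derivatives of the frame, we write the product rule as
\begin{equation}\label{prod}
L(\e\cdot\zeta)=\e\cdot L\zeta+i\partial_t\e\cdot\zeta+\partial_l\e\cdot\partial_l\zeta+\partial_l(\partial_l\e\cdot\zeta).
\end{equation}

\section{Function spaces}\label{S:spaces}

Let $q=2d/(d-1)$, so that $(4,q)$ is a Strichartz pair. For a compact interval $I$ and a complex-valued $u\in C^1(I:L^2)$ with compact frequency support, put
\begin{equation}\label{bracket}
[u]=\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^4_tL^q_x}+\sup_{h\in\R^d}\|Lu\cdot\tau_hu\|_{L^1_{x,t}}^{1/2},
\end{equation}
with all norms taken on $\R^d\times I$. This quantity is finite and homogeneous of degree one. It is invariant under translations and does not increase when $I$ is shrunk.

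In the following definition, and afterwards, functions on $\R^d\times I$ are extended by zero to $\R^d\times\R$ when their norms are computed.

\begin{definition}
Let $\UU_\la$ be the set of all $u$ as above, on all compact intervals, which have frequencies in $\la/8\leq|\xi|\leq8\la$ and satisfy $[u]\leq1$. Define
\begin{align*}
\|G\|_{\MM}&=\sup_\la\,\sup_{u\in\UU_\la}\la^{1/2}\|Gu\|_{L^2_{x,t}},&
\|F\|_{\LS}&=\sup_{\|G\|_\MM\leq1}\|GF\|_{L^2_{x,t}},
\end{align*}
and
\begin{gather*}
\|F\|_{Y_\la}=\|F\|_{L^\infty_tL^2_x}+\la^{-(d-1)/2}\|F\|_\MM+\la^{1/2}\|F\|_\LS,\\
\|f\|_{N_\la}=\sup_{u\in\UU_\la}\|fu\|_{L^1_{x,t}}.
\end{gather*}
The norm of a vector-valued function is that of its modulus.
\end{definition}

Here $\MM$ plays the role of the maximal function space, and $\LS$ that of the local smoothing space. Four properties are immediate from the definition.

\begin{itemize}
\item[(P1)] Each norm is monotone in the modulus, is invariant under $\tau_h$, and satisfies Minkowski's integral inequality. So convolution in $x$ with an integrable kernel is bounded, and $\|\nabla F_\nu\|\lesssim\nu\|F_\nu\|$.
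\item[(P2)] $\|GF\|_{L^2_{x,t}}\leq\|G\|_\MM\|F\|_\LS$.
\item[(P3)] Each of the three norms in $Y_\la$ is a supremum of weighted $L^2$ norms. Therefore
\[
\Big\|\Big(\int|K(h)|^2|\tau_hF|^2\,dh\Big)^{1/2}\Big\|_{Y_\la}\lesssim\|K\|_{L^2}\|F\|_{Y_\la}.
\]
\item[(P4)] $\|F(\mu x,\mu^2t)\|_{Y_{\mu\la}}=\mu^{-d/2}\|F\|_{Y_\la}$.
\end{itemize}

The next proposition is proved in Section \ref{S:linear}.

\begin{proposition}[Main linear estimate]\label{linear}
\emph{(a)} If $u\in\UU_\la$, then $\|u\|_{Y_\la}\lesssim1$.

\emph{(b)} If $u\in C^1([t_0,t_1]:L^2)$ has frequencies in $\la/4\leq|\xi|\leq4\la$, then
\[
\|u\|_{Y_\la}\lesssim\|u(t_0)\|_{L^2}+\|Lu\|_{N_\la}.
\]
\end{proposition}

\section{Outline of the proof}\label{S:outline}

We now state the main nonlinear estimate and deduce the theorems from it. The local theory is used in the following form; see \cite{SSB,DW,McG}. It is also the starting point of \cite{BIK,BIKT}.

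\begin{proposition}[Local existence]\label{local}
There is an integer $\sigma_0=\sigma_0(d)\geq d$ with the following property. Every $\phi_0\in H^\infty_Q$ is the initial value of a smooth solution on an interval $[0,T]$, where $T>0$ depends only on an upper bound for $\|\phi_0\|_{H^{\sigma_0}_Q}$. On this interval $\|\phi(t)\|_{H^\sigma_Q}\leq C(\sigma,\|\phi_0\|_{H^\sigma_Q})$ for all integers $\sigma\geq\sigma_0$.
\end{proposition}

For a smooth solution on $I=[t_0,t_1]$ define the scale-invariant norm
\[
\|\phi\|_{X(I)}=\Big(\sum_\la\la^d\|\mathbf 1_I\phi_\la\|_{Y_\la}^2\Big)^{1/2}\gtrsim\sup_{t\in I}\|\phi(t)-Q\|_{\dot H^{d/2}}.
\]
Since $\|f\|_{N_\la}\leq\|f\|_{L^1_tL^2_x}$, Proposition \ref{linear} gives the crude bound
\begin{equation}\label{crude}
\|\mathbf 1_I\phi_\la\|_{Y_\la}\lesssim\|\phi_\la(t_0)\|_{L^2}+\int_I\|P_\la L\phi(t)\|_{L^2}\,dt .
\end{equation}
As $L\phi\in C(I:H^\infty)$, it follows that $\sum_\la(1+\la)^{2s}\|\mathbf 1_I\phi_\la\|_{Y_\la}^2<\infty$ for every $s$. In particular, all the quantities absorbed below are finite.

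\begin{proposition}[Main difference estimate]\label{main}
Let $\phi,\phi'$ be smooth solutions on $I=[0,T]$ with $\|\phi\|_{X(I)},\|\phi'\|_{X(I)}\leq\eps$, where $\eps\leq1$ is small enough depending on $d$. Put $\eta=\phi-\phi'$ and
\[
p_\nu=\|\phi_\nu\|_{Y_\nu}+\|\phi'_\nu\|_{Y_\nu},\qquad b_\nu=\|\eta_\nu\|_{Y_\nu},\qquad
\beta=\Big(\sum_\nu\nu^{d-2}b_\nu^2\Big)^{1/2}.
\]
Then, for every $\la$,
\begin{equation}\label{diff}
b_\la\lesssim\|\eta_\la(0)\|_{L^2}+\sum_{\nu\geq\la/8}\Big(\frac\la\nu\Big)^{1/2}\big(\eps b_\nu+\la\beta p_\nu\big).
\end{equation}
\end{proposition}

The proof is in Section \ref{S:pert}. Call a nondecreasing function $m:2^\Z\to(0,\infty)$ an \emph{$s$-weight} if $m(2\la)\leq2^sm(\la)$ for all $\la$.

\begin{corollary}\label{cor}
Given $s\geq d/2$, there is $\eps=\eps(d,s)>0$ such that smooth solutions on $I=[0,T]$ with $\|\phi\|_{X(I)},\|\phi'\|_{X(I)}\leq\eps$ satisfy
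\begin{equation}\label{lipI}
\sup_{t\in I}\|\phi(t)-\phi'(t)\|_{\dot H^{d/2-1}}\lesssim\|\phi(0)-\phi'(0)\|_{\dot H^{d/2-1}}
\end{equation}
and, for every $s$-weight $m$,
\begin{equation}\label{weight}
\sum_\la m(\la)^2\|\phi_\la\|_{Y_\la}^2\lesssim\sum_\la m(\la)^2\|\phi_\la(0)\|_{L^2}^2 .
\end{equation}
\end{corollary}

\begin{proof}
Multiply \eqref{diff} by $\la^{d/2-1}$ and take $\ell^2$ norms. Young's inequality gives $\beta\lesssim\|\eta(0)\|_{\dot H^{d/2-1}}+\eps\beta$, which implies \eqref{lipI}.

For \eqref{weight}, fix $\la$ and let $h_l$ be $\la^{-1}$ times the $l$-th coordinate vector. Apply Proposition \ref{main} with $\phi'=\tau_{h_l}\phi$. Then $p_\nu=2\|\phi_\nu\|_{Y_\nu}$, and (P1) gives $b_\nu\lesssim\min(1,\nu/\la)p_\nu$. In particular $\la\beta\lesssim\eps$. The $d$ symbols $1-e^{i\xi_l/\la}$ have no common zero in $\la/4\leq|\xi|\leq4\la$. Hence
\[
\phi_\la=\sum_lK_l*(\phi_\la-\tau_{h_l}\phi_\la),\qquad \|K_l\|_{L^1}\lesssim1 .
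\]
Summing \eqref{diff} over $l$ we obtain
\[
p_\la\lesssim\|\phi_\la(0)\|_{L^2}+\eps\sum_{\nu\geq\la/8}(\la/\nu)^{1/2}p_\nu .
\]
In this sum $m(\la)\leq8^sm(\nu)$. So we may multiply by $m(\la)$, take $\ell^2$ norms, and absorb the last term when $8^s\eps$ is small.
\end{proof}

The last ingredient, proved in Section \ref{S:approx}, is needed only for rough data.

\begin{lemma}\label{approx}
Let $\sigma\geq d/2$, and let $\eps$ be small enough depending on $d$. Then every $\phi_0\in\BB^\sigma_\eps$ is a limit in $\dot H^{d/2-1}\cap\dot H^\sigma$ of maps in $H^\infty_Q$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The symmetry $\phi(x,t)\mapsto-\phi(x,-t)$, which replaces $Q$ by $-Q$, allows us to consider only $t\geq0$. Fix $s\geq\sigma_0$, let $\eps=\eps(d,s)$, and write $\kappa=\|\phi_0-Q\|_{\dot H^{d/2}}$. We claim that there is $\delta(d,s)>0$ such that every smooth solution on $[0,T]$ satisfies
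\begin{equation}\label{boot}
\kappa\leq\delta(d,s)\quad\Longrightarrow\quad\|\phi\|_{X([0,T])}\leq\eps .
\end{equation}

By \eqref{crude} there is $\theta>0$, depending on $\phi$ and $\eps$, such that
\[
\|\phi\|_{X([t,t'])}\leq C\|\phi(t)-Q\|_{\dot H^{d/2}}+\eps/2
\]
whenever $0\leq t<t'\leq\min(t+\theta,T)$. This proves the claim on the first interval of length $\theta$. Suppose that $\|\phi\|_{X([0,t])}\leq\eps$. Then \eqref{weight} with $m(\la)=\la^{d/2}$ improves this to $\|\phi\|_{X([0,t])}\lesssim\kappa$, and so $\|\phi(t)-Q\|_{\dot H^{d/2}}\lesssim\kappa$. The triangle inequality gives
\[
\|\phi\|_{X([0,t'])}\leq C'\kappa+\eps/2\leq\eps
\]
if $\delta(d,s)=\eps/(2C')$. Finitely many steps prove \eqref{boot}.

Take $\eps_0(d)=\delta(d,\sigma_0)$. Corollary \ref{cor} now applies on every compact interval of existence. The weight $\la^{d/2}$ gives \eqref{crit}, and the weight $(1+\la)^\sigma$ gives $\|\phi(t)\|_{H^\sigma_Q}\lesssim\|\phi_0\|_{H^\sigma_Q}$ for $0\leq\sigma\leq\sigma_0$. Thus Proposition \ref{local} can be iterated with a fixed time step. This yields a global smooth solution, and also \eqref{all} for $\sigma>\sigma_0$. Uniqueness follows from \eqref{lipI}.
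\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $s=\sigma_0+\sigma_1$. Choose $\eps_0(d,\sigma_1)$ so that Lemma \ref{approx} applies and $2\eps_0(d,\sigma_1)\leq\min(\eps_0(d),\delta(d,s))$. Consider smooth data of size at most $2\eps_0(d,\sigma_1)$ in $\dot H^{d/2}$. By \eqref{boot}, Corollary \ref{cor} holds for their solutions with every $T$. This proves \eqref{unif} and \eqref{lip}.

Let $\sigma\in[d/2,\sigma_1]$ and $\Lambda\geq1$; constants may now depend on $\sigma$. The function $m(\la)=\la^\sigma\min(1,\la/\Lambda)$ is an $s$-weight. Put
\[
\omega_\Lambda(f)=\Big(\sum_\la m(\la)^2\|f_\la\|_{L^2}^2\Big)^{1/2}.
\]
Using \eqref{lip} at frequencies below $\Lambda$ and \eqref{weight} above, we get
\begin{equation}\label{mod}
\sup_{t\in\R}\|\phi(t)-\phi'(t)\|_{\dot H^{d/2-1}\cap\dot H^\sigma}
\lesssim\Lambda^{\sigma+1-d/2}\|\phi_0-\phi_0'\|_{\dot H^{d/2-1}}+\omega_\Lambda(\phi_0)+\omega_\Lambda(\phi_0').
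\end{equation}
The seminorms $\omega_\Lambda$ are uniformly bounded on $\dot H^\sigma$ and tend to zero pointwise as $\Lambda\to\infty$. So they tend to zero uniformly along any convergent sequence.

Given $\phi_0\in\BB^\sigma_{\eps_0(d,\sigma_1)}$, take smooth approximations from Lemma \ref{approx}. They converge in $\dot H^{d/2}$ too, so eventually they have size at most $2\eps_0(d,\sigma_1)$. By \eqref{mod} their solutions form a Cauchy sequence, uniformly in $t\in\R$. The limit is independent of the approximations, and it is sphere-valued because $\dot H^{d/2-1}\subset L^d$. We call it $S_Q(\phi_0)$. Inequality \eqref{mod} passes to the limit and shows that this extension is continuous.
\end{proof}

\section{Perturbative analysis: proof of Proposition \ref{main}}\label{S:pert}

By (P4) we may rescale so that $\la=16$. With this choice, a product of three functions of the form $P_{\leq1}f$ is annihilated by $P_{16}$. Write $Y=Y_1$, $N=N_{16}$, and
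\[
\zeta=\eta_{16},\qquad E=\sum_{\nu\geq2}\nu^{-1/2}(\eps b_\nu+\beta p_\nu).
\]
The norms $Y_{16}$ and $Y$ are equivalent, so the goal is
\begin{equation}\label{goal}
\|\zeta\|_Y\lesssim\|\zeta(0)\|_{L^2}+E .
\end{equation}
Since $b_\nu\leq p_\nu$, this is trivial if $\beta\geq1$. \emph{We therefore assume $\beta\leq1$.}

Put $c_\nu=\nu^{d/2}p_\nu$, so that $\sum c_\nu^2\lesssim\eps^2$. For $f\in\{\phi,\phi'\}$, the definition of $Y_\nu$ and Bernstein's inequality give
\begin{equation}\label{pieces}
\begin{aligned}
\|f_\nu\|_\MM&\leq\nu^{-1/2}c_\nu,&\|f_\nu\|_\LS&\leq\nu^{-1/2}p_\nu,&\|f_\nu\|_{L^\infty_{x,t}}&\lesssim c_\nu,\\
\|\eta_\nu\|_\MM&\leq\nu^{1/2}\beta,&\|\eta_\nu\|_\LS&\leq\nu^{-1/2}b_\nu,&\|\eta_\nu\|_{L^\infty_{x,t}}&\lesssim\nu\beta.
\end{aligned}
\end{equation}
Let $n,\e,A_\alpha$ be the frame and connection of $\phi$ from Section \ref{S:gauge}.

\begin{lemma}[Bounds on the frame]\label{frame}
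If $\|z\|_Y,\|z'\|_Y\leq1$, then
\[
\|\nabla\e\|_{L^\infty_{x,t}}\lesssim\eps,\qquad\|z\,\partial_\alpha n\|_{L^2_{x,t}}\lesssim\eps,\qquad\|A_\alpha zz'\|_{L^1_{x,t}}\lesssim\eps^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{de}, \eqref{Abound} and Lemma \ref{moll}. The multiplier $r\partial_rP_{\leq r}$ is supported in $r\leq|\xi|\leq2r$, and its kernel is bounded in $L^1$. So (P1) and \eqref{pieces} give
\begin{equation}\label{Phi}
\|r\partial_r\Phi_r\|_\MM\lesssim\sum_{r/2\leq\mu\leq4r}\mu^{-1/2}c_\mu,\qquad
\|\nabla\Phi_r\|_\MM\lesssim\sum_{\nu\leq4r}\nu^{1/2}c_\nu .
\end{equation}
By \eqref{Abound} and (P2), $\|z\,\partial_ln\|_{L^2}\lesssim\eps$ and
\[
\|A_lzz'\|_{L^1}\lesssim\int_0^1\|r\partial_r\Phi_r\|_\MM\|\nabla\Phi_r\|_\MM\frac{dr}r
\lesssim\sum_{\nu\leq8\mu}\Big(\frac\nu\mu\Big)^{1/2}c_\mu c_\nu\lesssim\eps^2 .
\]

For the time derivative, first note that for every $h$
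\[
\|z\,\tau_h\nabla\phi\|_{L^2}\leq\sum_{\nu\leq1}\|\nabla\phi_\nu\|_\MM+\sum_{\nu>1}\|\nabla\phi_\nu\|_\LS
\lesssim\sum_{\nu\leq1}\nu^{1/2}c_\nu+\sum_{\nu>1}\nu^{(1-d)/2}c_\nu\lesssim\eps .
\]
Since $\partial_t\Phi_r=\partial_lP_{\leq r}(\phi\times\partial_l\phi)$, we have $|\partial_t\Phi_r|\leq r\,K_r*|\nabla\phi|$ with $\|K_r\|_{L^1}\lesssim1$. Hence $\|z\,\partial_t\Phi_r\|_{L^2}\lesssim r\eps$. Taking $r=1$ bounds $z\,\partial_tn$. Finally, \eqref{Abound} and \eqref{Phi} give
\[
\|A_tzz'\|_{L^1}\lesssim\int_0^1(r^{-3/2}\eps)(r\eps)\,dr\lesssim\eps^2 .\qedhere
\]
\end{proof}

\begin{lemma}[Control of the nonlinear terms]\label{nonlin}
For spatial derivatives of order $|\gamma|\leq1$,
\[
\|n\cdot\partial^\gamma\zeta\|_{Y\cap L^2_{x,t}}+\|\e\cdot L\zeta\|_N\lesssim E .
\]
\end{lemma}

\begin{proof}
Consider the following functions of $(x,t,h)$:
\[
a=\tau_h\phi-n,\qquad a'=\tau_h\phi'-n,\qquad a-a'=\tau_h\eta .
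\]
Note that $n$ is not translated. Fix $(x,t)$ and apply Lemma \ref{frozen} to $\phi$ and to $\phi'$, with the constant vectors $n(x,t)$ and $\e(x,t)$. Subtract, apply $P_{16}$, and evaluate at $(x,t)$. The result is
\begin{align}
n\cdot\partial^\gamma\zeta&=\int K(h)\,\tau_h\eta\cdot(a+a')\,dh,\label{quad}\\
\e\cdot L\zeta&=\e\cdot\int K_l(h)\,[C_l(a)-C_l(a')]\,dh .\label{cub}
\end{align}
Here $K,K_l$ are fixed Schwartz functions with frequencies in $8\leq|\xi|\leq32$, and the derivative in $C_l$ is taken in $h$. The expression $C_l(a)-C_l(a')$ is a sum of products of one factor $\tau_h\eta$ and two factors from $\{a,a'\}$, with one of the three factors differentiated once.

\emph{Decomposition.} Split each factor by applying $P_{\leq1}+\sum_{\nu\geq2}P_\nu$ in the variable $h$. For $\nu\geq2$ the pieces are $\tau_h\phi_\nu$, $\tau_h\phi'_\nu$ and $\tau_h\eta_\nu$, which obey \eqref{pieces}. The remaining pieces, to which we assign the frequency $1$, are
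\[
\eta_\lo=\tau_hP_{\leq1}\eta,\qquad a_\lo=(\tau_h\Phi_1-\Phi_1)+(\Phi_1-n),\qquad a'_\lo=a_\lo-\eta_\lo .
\]
For fixed $h$, their norms in $\MM\cap L^\infty_{x,t}$ satisfy
\begin{equation}\label{low}
\|\eta_\lo\|\lesssim\beta,\qquad\|a_\lo\|\lesssim(1+|h|)\eps,\qquad\|a'_\lo\|\lesssim(1+|h|)(\eps+\beta),
\end{equation}
and so do the norms of their $h$-derivatives. Indeed, summing \eqref{pieces} over $\nu\leq1$ bounds $\eta_\lo$ and its derivatives, and shows that $\|\nabla\Phi_1\|_{\MM\cap L^\infty}\lesssim\eps$. The latter controls $\tau_h\Phi_1-\Phi_1$ and $\nabla_ha_\lo$. The function $|\Phi_1-n|=||\Phi_1|-1|$ is $O(\eps)$ by Lemma \ref{moll}. It is also at most $|\phi-\Phi_1|\leq\sum_{\nu\geq2}|\phi_\nu|$, whose $\MM$ norm is $O(\eps)$. This proves \eqref{low}.

Thus a derivative on a piece of frequency $\nu\geq1$ costs a factor $O(\nu)$. Powers of $1+|h|$ are absorbed by the kernels, and we omit them. By (P2) and Proposition \ref{linear}(a),
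\begin{align}
\|F_1F_2\|_{Y\cap L^2}&\lesssim\|F_1\|_{\MM\cap L^\infty}\|F_2\|_Y,\label{two}\\
\|F_1F_2F_3\|_N&\lesssim\|F_1\|_\MM\|F_2\|_\LS\min(\|F_3\|_\MM,\|F_3\|_\LS).\label{three}
\end{align}
Let $\Lambda$ be the largest frequency in a product of pieces. If $\Lambda=1$, the product has frequencies $|\xi|\leq6$ in $h$, and its integral in \eqref{quad} or \eqref{cub} vanishes. Two cases remain.

\emph{Case 1: $2\leq\Lambda\leq2^7$.} There are boundedly many such terms. Place a piece of frequency $\Lambda$ in $Y$ and the other pieces in $\MM\cap L^\infty$, and use \eqref{two} or \eqref{three}. Recall that $\eps,\beta\leq1$. If the piece placed in $Y$ comes from $\eta$, the bound is
\[
(\eps+\beta)b_\Lambda\leq\eps b_\Lambda+\beta p_\Lambda .
\]
Otherwise the bound is $\beta p_\Lambda$. Both are $O(E)$.

\emph{Case 2: $\Lambda\geq2^8$.} The integral vanishes unless a second piece has frequency in $[\Lambda/8,\Lambda]$.

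In \eqref{cub}, place the two highest pieces in $\LS$. Their gain $\Lambda^{-1/2}\cdot\Lambda^{-1/2}$ pays for the derivative. Place the third piece, of frequency $\nu\in[1,\Lambda]$, in $\MM$. Recall that $p_\mu\lesssim\eps\mu^{-d/2}$. If the third piece comes from $a$ or $a'$, then one of the two highest is $\tau_h\eta_\mu$ with $\mu\approx\Lambda$, and \eqref{three} gives the bound
\[
\nu^{-1/2}\cdot\eps\Lambda^{-d/2}\cdot b_\mu .
\]
If the third piece comes from $\eta$, the bound is
\[
\nu^{1/2}\beta\cdot\eps\Lambda^{-d/2}\cdot p_\Lambda .
\]
Since $d\geq2$, the sum over $\nu\leq\Lambda$ and then over $\Lambda$ is $O(E)$.

In \eqref{quad} the two pieces are $\tau_h\eta_\mu$ and $\tau_hf_{\mu'}$, with $f\in\{\phi,\phi'\}$ and $\mu\approx\mu'\approx\Lambda$. By (P2) and \eqref{pieces}, their product has $L^2_{x,t}$ norm $\lesssim\eps\Lambda^{-1}b_\mu$. For the $Y$ norm we use the Cauchy--Schwarz inequality in $h$:
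\[
\int|K(h)||\tau_hf_{\mu'}||\tau_h\eta_\mu|\,dh\leq\|f_{\mu'}\|_{L^\infty_tL^2_x}\Big(\int|K(h)|^2|\tau_h\eta_\mu|^2\,dh\Big)^{1/2}.
\]
The definition of $Y_\mu$ gives $\|\eta_\mu\|_Y\leq\mu^{(d-1)/2}b_\mu$. So by (P3) the right side has $Y$ norm
\[
\lesssim\eps\Lambda^{-d/2}\Lambda^{(d-1)/2}b_\mu=\eps\Lambda^{-1/2}b_\mu .
\]
Both bounds sum to $O(E)$.
\end{proof}

We can now prove \eqref{goal}. Let $\widetilde P=P_{\leq32}-P_{\leq4}$, so that $\widetilde P\zeta=\zeta$, and put $u=\widetilde P(\e\cdot\zeta)$. By \eqref{de},
\[
|\partial_\alpha\e\cdot\partial^\gamma\zeta|\leq|A_\alpha||\partial^\gamma\zeta|+|\partial_\alpha n||n\cdot\partial^\gamma\zeta| .
\]
Pair this with an element of $\UU_{16}$. Lemmas \ref{frame} and \ref{nonlin} give, for $|\gamma|\leq1$,
\[
\|\partial_\alpha\e\cdot\partial^\gamma\zeta\|_N\lesssim\eps^2b_{16}+\eps E\lesssim E .
\]
The operators $\widetilde P$ and $\partial_l\widetilde P$ are bounded on $N$ by (P1). Hence \eqref{prod} and Lemma \ref{nonlin} show that $\|Lu\|_N\lesssim E$, and Proposition \ref{linear}(b) yields
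\[
\|u\|_Y\lesssim\|\zeta(0)\|_{L^2}+E .
\]

It remains to recover $\zeta$ from $u$. For a Schwartz kernel $\widetilde K$ we have
\[
\e\cdot\zeta-u=\int\widetilde K(h)\,(\e-\tau_h\e)\cdot\tau_h\zeta\,dh .
\]
This has $Y$ norm $\lesssim\|\nabla\e\|_{L^\infty}\|\zeta\|_Y\lesssim\eps b_{16}\lesssim E$. Since $\zeta$ is real, $|\zeta|\leq|\e\cdot\zeta|+|n\cdot\zeta|$, and $\|n\cdot\zeta\|_Y\lesssim E$ by Lemma \ref{nonlin}. This proves \eqref{goal}, and with it Proposition \ref{main}. \qed

\section{The main linear estimates}\label{S:linear}

Here we prove Proposition \ref{linear}. We use the Strichartz estimate (see \cite{KT}): on any interval containing $t_1$,
\begin{equation}\label{Str}
\|z\|_{L^\infty_tL^2_x\cap L^4_tL^q_x}\lesssim\|z(t_1)\|_{L^2}+\|Lz\|_{L^1_tL^2_x+L^{4/3}_tL^{q'}_x}.
\end{equation}

\begin{lemma}\label{bil}
For all $\la,\mu$ and all $u\in\UU_\la$, $z\in\UU_\mu$,
\[
\|uz\|_{L^2_{x,t}}\lesssim\mu^{(d-1)/2}\la^{-1/2}.
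\]
\end{lemma}

\begin{proof}
We work on the intersection of the two time intervals. The inequalities of H\"older and Bernstein give
\[
\|uz\|_{L^2}\leq\|u\|_{L^4_tL^{2d}_x}\|z\|_{L^4_tL^q_x}\lesssim\la^{(d-2)/2},
\]
which suffices if $\la\lesssim\mu$. So let $c=1/(16\sqrt d)$ and assume $8\mu\leq c\la/2$.

A smooth partition of unity in frequency splits $u$ into $2d$ pieces, each with frequencies in a half-space $\pm\xi_l\geq c\la$. Each piece is the convolution of $u$ with a kernel bounded in $L^1$. Because of the supremum over $h$ in \eqref{bracket}, we may therefore assume that $u$ has frequencies in $\xi_1\geq c\la$ and that $[u]\lesssim1$.

Write $x=(x_1,x')$ and set
\[
\rho_u=\int|u|^2\,dx',\qquad j_u=\int\Im(\bar u\,\partial_1u)\,dx',
\]
and likewise for $z$. The local conservation of mass reads
\[
\partial_t\rho_u+2\partial_1j_u=2\int\Im(\bar u\,Lu)\,dx' .
\]
The right side is $O(1)$ in $L^1_{x_1,t}$, and $\rho_u$ is $O(1)$ in $L^\infty_tL^1_{x_1}$. The same is true for $z$. Differentiating the bounded function
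\[
t\mapsto\iint_{x_1>y_1}\rho_u(x_1,t)\rho_z(y_1,t)\,dx_1dy_1
\]
and integrating in time, we find
\begin{equation}\label{virial}
\iint(j_u\rho_z-\rho_uj_z)\,dx_1dt\lesssim1 .
\end{equation}

Let $W(x_1,x',y',t)=u(x_1,x',t)\overline{z(x_1,y',t)}$. The left side of \eqref{virial} is the integral of $\Im(\overline W\partial_1W)$ over all variables. In the variable $x_1$, the function $W$ has frequencies at least $c\la-8\mu\geq c\la/2$. Plancherel's theorem therefore gives
\[
\iint\rho_u\rho_z\,dx_1dt=\|W\|_{L^2}^2\lesssim\la^{-1}.
\]
Finally, $\sup_{x'}|z|^2\lesssim\mu^{d-1}\rho_z$ by Bernstein's inequality in $x'$. Hence $\|uz\|_{L^2}^2\lesssim\mu^{d-1}\la^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
(a) Let $u\in\UU_\la$. Lemma \ref{bil} says exactly that $\|u\|_\MM\lesssim\la^{(d-1)/2}$. The definition of $\MM$ gives $\|u\|_\LS\leq\la^{-1/2}$, and $\|u\|_{L^\infty_tL^2_x}\leq1$.

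(b) Put $D=\|u(t_0)\|_{L^2}+\|Lu\|_{N_\la}$. By part (a) it suffices to show that $[u]\lesssim D$. Let $g$ be a test function with norm at most one in $L^1_tL^2_x$ or in $L^{4/3}_tL^{q'}_x$. On $[t_0,t_1]$ solve
\[
Lz=(P_{\leq4\la}-P_{\leq\la/8})g,\qquad z(t_1)=0 .
\]
By \eqref{Str} and H\"older's inequality, $[z]\lesssim1$. Thus $z$ is a bounded multiple of an element of $\UU_\la$. The multiplier above equals one on the frequencies of $u$, so integration by parts gives
\[
\Big|\iint u\bar g\Big|=\Big|\iint u\,\overline{Lz}\Big|\leq\|u(t_0)\|_{L^2}\|z(t_0)\|_{L^2}+\|Lu\cdot z\|_{L^1}\lesssim D .
\]
By duality the first two terms of $[u]$ are $O(D)$. If $u\neq0$, then $\tau_hu/[u]\in\UU_\la$, so $\|Lu\cdot\tau_hu\|_{L^1}\leq D[u]$. Altogether $[u]\lesssim D+(D[u])^{1/2}$. Since $[u]$ is finite, $[u]\lesssim D$.
\end{proof}

\section{Proof of Lemma \ref{approx}}\label{S:approx}

Let $f=\phi_0-Q$ and $f^k=(P_{\leq2^k}-P_{\leq2^{-k}})f\in H^\infty$. These functions are uniformly bounded, and $f^k\to f$ in $\dot H^{d/2-1}$. Also
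\[
\|P_{\leq2^{-k}}f\|_{L^\infty}\lesssim2^{-k}\|f\|_{\dot H^{d/2-1}}\to0 .
\]
So Lemma \ref{moll} shows that $1/2\leq|Q+f^k|\leq2$ for large $k$. Choose $G\in C_c^\infty(\R^3:\R^3)$ with
\[
G(U)=\frac{Q+U}{|Q+U|}-Q\qquad\text{when }\tfrac12\leq|Q+U|\leq2 .
\]
Then $G(0)=0$, $G(f)=f$, and $Q+G(f^k)\in H^\infty_Q$ for large $k$. We must show that $G(f^k)\to G(f)$ in $\dot H^s$ for $s=d/2-1$ and $s=\sigma$. If $s=0$ this holds because $G$ is Lipschitz, so let $s>0$.

For $g=f$ or $g=f^k$ we have the telescoping series, convergent in $L^d$,
\[
G(g)=\sum_\mu B_\mu(g)g_\mu,\qquad B_\mu(g)=\int_0^1G'(P_{\leq\mu/2}g+\theta g_\mu)\,d\theta .
\]
Since $\|g\|_{L^\infty}\lesssim1$, we have $\|\nabla^jB_\mu(g)\|_{L^\infty}\lesssim_j\mu^j$ for all $j$. Fix an integer $j>s$. Then, uniformly in $k$,
\[
\la^s\|P_\la(B_\mu(g)g_\mu)\|_{L^2}\lesssim_j(\la/\mu)^s\min(1,\mu/\la)^j\cdot\mu^s\|f_\mu\|_{L^2}.
\]
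By Young's inequality the right side belongs to $\ell^2_\la\ell^1_\mu$. For each fixed $\mu$, we have $f^k_\mu=f_\mu$ for large $k$, and $B_\mu(f^k)\to B_\mu(f)$ uniformly. Dominated convergence now gives $G(f^k)\to G(f)$ in $\dot H^s$. \qed

\end{document}
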